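# The $O(N)$ model with $\phi^6$ potential in $\mathbb R^2\times\mathbb R^+$ beyond leading order in $1/N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first $1/N$ corrections to the three dimensional $O(N)$ model with $\phi^6$ interaction and a planar boundary, exactly in the sextic coupling. We obtain the boundary anomaly coefficient $a$ for the ordinary, special and normal boundary conditions, the boundary dimension of $\phi$ in $d=3$ and $d=3-\varepsilon$, and the coefficient that controls extraordinary-log behavior. Each correction is an explicit one dimensional integral. Through next-to-leading order, the boundary dimension of the special phase vanishes at the same coupling as the extraordinary-log coefficient. There the two boundary central charges differ by exactly $N-1$. We also give the leading order stress tensor two-point function in closed form for every coupling and all three boundary conditions.

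## 1 Introduction

Tricritical systems with a surface have been studied since the 1980s by expanding around three dimensions [1, 2], and more recently in [3, 4]. These are weak coupling results at fixed $N$. Herzog and Kobayashi [5] instead took $N\to\infty$ at arbitrary coupling. They found the boundary phases and computed the two boundary anomaly coefficients, one of them numerically. Carmi and Ciccone [6] obtained the singlet spectrum and its OPE data, including those of the displacement operator, again at strictly infinite $N$. Corrections in $1/N$ are known for the critical $\phi^4$ model [7–10]. As far as we know, they have not been computed at finite $\phi^6$ coupling. Doing so is the main purpose of this paper.

We use the Lagrangian of [5], mapped to hyperbolic space $H_d$ of unit radius:

$$
\mathcal L=\frac N2\Big[(\nabla\vec\phi)^2-\frac{d(d-2)}4\vec\phi^{\,2}+\sigma(\vec\phi^{\,2}-\chi)+\frac g3\chi^3\Big],\qquad \lambda\equiv\frac g{16\pi^2}. \tag{1.1}
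$$

In $d=3-\varepsilon$ the beta function is [11]

$$
\beta_\lambda=-2\varepsilon\lambda+\frac1N\big(24\lambda^2-2\pi^2\lambda^3\big)+O(N^{-2}). \tag{1.2}
$$

At the order we consider, the coupling therefore runs in $d=3$. The theory on $H_3$ still has exact boundary conformal symmetry, and its boundary data are functions of the coupling at the curvature scale. Throughout, $\lambda$ is this $\overline{\rm MS}$ coupling. In $d=3-\varepsilon$ with $\varepsilon N$ fixed there are true fixed points, with

$$
\varepsilon N=12\lambda-\pi^2\lambda^2+O(1/N). \tag{1.3}
$$

The anomaly coefficients are defined by $\langle T^\mu_{\ \mu}\rangle=\frac{\delta(x_\perp)}{4\pi}(aR+b\hat K_{\mu\nu}\hat K^{\mu\nu})$, so a free two dimensional boson has $a=1/6$. They are given by [5, 12]

$$
a=\pi V,\qquad b=\frac{\pi^2}8C_D, \tag{1.4}
$$

where $V$ is the free energy density on $H_3$ and $C_D$ normalizes the displacement two-point function. When the coupling runs, we take $a=\pi V$ as the definition of $a$.

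Section 2 sets up the Feynman rules. Section 3 computes $a$ through order $N^0$, with results (3.6) and (3.7). Section 4 computes the boundary dimension of $\phi$, (4.6) and (4.7), and the extraordinary-log coefficient, (4.13). It then tests these results in several limits. Section 5 gives the stress tensor two-point function in closed form, (5.8). Appendix A derives the renormalization prescription. All derivations are made order by order in the usual formal $1/N$ expansion.

## 2 $O(N)$ model with planar boundary at large $N$

### 2.1 Feynman rules at large $N$

Expand around constant values $\phi_\alpha=\Phi\,\delta_{\alpha1}$, $\chi$ and $\sigma=\mu^2-\frac14$. In $d=3$ the $\phi$ propagator at geodesic distance $r$ is $G/N$, with

$$
G(r)=\frac{e^{-\mu r}}{4\pi\sinh r},\qquad G(x,x)=-\frac\mu{4\pi}. \tag{2.1}
$$

The leading potential is $NV_0$, where [5]

$$
V_0=\frac12\Big[\frac g3\chi^3+\sigma(\Phi^2-\chi)-\frac34\Phi^2-\frac{\mu^3}{6\pi}\Big]. \tag{2.2}
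$$

Its stationary points obey $\chi=\Phi^2-\mu/4\pi$, $g\chi^2=\sigma$ and $\Phi(\mu^2-1)=0$. We define

$$
u=\frac{g\chi}\pi,\qquad m=4\mu^2-1,
$$

and study three solutions.

| phase | range | $\mu$ | $\chi$ | $u$ | $\pi V_0$ |
|---|---|---|---|---|---|
| ordinary | $0<\lambda<1$ | $\frac1{2\sqrt{1-\lambda}}$ | $-\frac\mu{4\pi}$ | $-4\lambda\mu=-\frac m\mu$ | $-\frac\mu{48}$ |
| special | $0<\lambda<\frac34$ | $-\frac1{2\sqrt{1-\lambda}}$ | $-\frac\mu{4\pi}$ | $-4\lambda\mu=-\frac m\mu$ | $-\frac\mu{48}$ |
| normal | $\lambda>0$ | $1$ | $\frac3{4\pi u}$ | $2\sqrt{3\lambda}$ | $-\frac1{12}-\frac{\sqrt3}{32\sqrt\lambda}$ |

The first two are disordered, with $\Phi=0$. The third is the ordered solution with the direction of $\vec\phi$ held fixed, and it has $\Phi^2=\chi+1/4\pi$.

Invariant kernels on $H_3$ are diagonalized by the spectral transform

$$
\tilde F(\nu)=\frac{4\pi}\nu\int_0^\infty dr\,\sinh r\,\sin\nu r\,F(r),\qquad 
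F(r)=\int_0^\infty\frac{\nu^2d\nu}{2\pi^2}\,\frac{\sin\nu r}{\nu\sinh r}\,\tilde F(\nu). \tag{2.3}
$$

The transform of $G$ is $1/(\nu^2+\mu^2)$. That of $G^2$ is $f_\mu/2\pi$, where [13]

$$
f_\mu(\nu)=\frac1{2\nu}\int_0^\infty dr\,\frac{e^{-2\mu r}\sin\nu r}{\sinh r}
=\sum_{n\ge0}\frac1{A_n^2+\nu^2}
=\frac{\operatorname{Im}\psi(\mu+\frac12+\frac{i\nu}2)}{2\nu}, \tag{2.4}
$$

and $A_n=2\mu+1+2n$. In particular $f_0=\frac\pi{4\nu}\tanh\frac{\pi\nu}2$. We write $f'_\mu=\partial_\mu f_\mu$ and $p=1/(1+\nu^2)$. The series gives

$$
f_{\pm1}=f_0\mp p,\qquad f'_{\pm1}=f_0'+4p^2,\qquad f_\mu(i)=\frac1{4\mu},\qquad f_\mu(2i)=\frac\mu m. \tag{2.5}
$$

After integrating out $\delta\phi$, the quadratic action is

$$
\frac N2\Big[-\tfrac12\,\delta\sigma\,(G^2+2\Phi^2G)\,\delta\sigma-\delta\sigma\,\delta\chi+g\chi\,\delta\chi^2\Big].
$$

Its determinant is proportional to $K(\nu)$, and the $\sigma$ propagator is $\tilde D(\nu)$, where

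$$
K(\nu)=1+u\Big[f_\mu(\nu)+\frac{4\pi\Phi^2}{\nu^2+\mu^2}\Big],\qquad \tilde D(\nu)=-\frac{4\pi u}{N\,K(\nu)}. \tag{2.6}
$$

In the normal phase, $K=1+3p+uf_0$.

### 2.2 Boundary singlets

A zero of $K$ at $\nu=iy$ is a boundary singlet of dimension $1+y$ (see [6] for the full spectrum). By (2.5) and $f_0(2i)=0$, we have $K(2i)=0$ in all three phases. This zero is the displacement operator.

The function $K$ is positive for real $\nu$. This is immediate in the special and normal phases, where $u>0$. In the ordinary phase $K=u[f_\mu(\nu)-f_\mu(2i)]$, with $u<0$ and every $A_n>2$.

The special phase has $-1<A_0<0$ and $A_1>1$. On the interval $|A_0|<y\le1$, $K(iy)$ increases from $-\infty$ to $1-\lambda$. It therefore has exactly one zero $y=\kappa$ there, and $\kappa^2=2\lambda+O(\lambda^2)$ at weak coupling. Since $\kappa<1$, the corresponding singlet can have dimension $1+\kappa$ or $1-\kappa$. These are the finite coupling versions of the two fixed points of the boundary $(\vec\phi^{\,2})^2$ coupling found in [2]. By "special" we mean the more stable choice, $1+\kappa$.

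For $\mu<-\frac12$, loop integrals have power divergences at the boundary. As usual, we remove them by analytic continuation in $\mu$ from $\mu>-\frac12$, at fixed $u>0$.

## 3 Effective potential at order $N^0$

The next term in the potential is $V_1=\frac12\operatorname{tr}\log K$ per unit volume. At large $\nu$,

$$
K=1+u\Big[\frac\pi{4\nu}+\frac{4\pi}{\nu^2}\Big(\Phi^2-\frac\mu{4\pi}\Big)+O(\nu^{-4})\Big], \tag{3.1}
$$

so the trace diverges. We define the finite part

$$
\langle\!\langle F\rangle\!\rangle=\text{constant term of }\int_0^\Lambda d\nu\,\nu^2F(\nu)\text{ as }\Lambda\to\infty. \tag{3.2}
$$

Powers of $\Lambda$ and $\log\Lambda$ are discarded. For example, $\langle\!\langle f_\mu\rangle\!\rangle=\frac\pi{24}(12\mu^2-1)$.

A cutoff on $\nu$ does not respect Weyl symmetry, so the finite part alone is not the answer. Appendix A shows that dimensional regularization with $\overline{\rm MS}$ subtraction amounts to three steps.

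1. Evaluate every spectral integral in $d=3$ by (3.2).
2. Add $u(1-6\mu^2)/96$ to $\pi V_1$.
3. In the leading order result, replace $\lambda$ by $\lambda+w/N$, where

$$
w=-12\lambda^2+\frac{\pi^2}2(1+2\log2)\,\lambda^3. \tag{3.3}
$$

The special phase needs one more term. Near $\mu=-\frac12$, $K$ is $1/(\nu^2+A_0^2)$ times a function that is positive on the real axis and analytic in $\mu$. Now

$$
\frac1{4\pi}\langle\!\langle\log(\nu^2+A^2)\rangle\!\rangle=-\frac{|A|^3}{12}. \tag{3.4}
$$

The integral along the real axis thus contains $|A_0|^3/12$, whereas its continuation contains $A_0^3/12$. Set $\theta=1$ in the special phase and $\theta=0$ otherwise. The off-shell correction $W=\pi V_1$ is then

$$
W(\mu,u,\Phi^2)=\frac1{4\pi}\langle\!\langle\log K\rangle\!\rangle+\frac{u(1-6\mu^2)}{96}+\theta\,\frac{(2\mu+1)^3}6. \tag{3.5}
$$

Because $V_0$ is stationary, we may evaluate $W$ on the leading saddle. For the ordinary and special phases, $\partial_\lambda\mu=2\mu^3$, and we find

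$$
\boxed{\,a=-\frac{N\mu}{48}+\frac1{4\pi}\Big\langle\!\Big\langle\log\Big(1-\frac m\mu f_\mu\Big)\Big\rangle\!\Big\rangle+\frac{m(6\mu^2-1)}{96\mu}+\theta\,\frac{(2\mu+1)^3}6-\frac{\mu^3w}{24}\,} \tag{3.6}
$$

For the normal phase,

$$
\boxed{\,a=-\frac N{12}-\frac{\sqrt3\,N}{32\sqrt\lambda}+\frac1{4\pi}\langle\!\langle\log(1+3p+uf_0)\rangle\!\rangle-\frac{5u}{96}+\frac{\sqrt3\,w}{64\lambda^{3/2}}\,} \tag{3.7}
$$

Both hold up to $O(1/N)$.

The fixed point with singlet dimension $1-\kappa$ is obtained by $\kappa\to-\kappa$ in the factor $\nu^2+\kappa^2$ of $K$. By (3.4), its value of $a$ exceeds that of the special phase by $\kappa^3/6$. This is the standard result for a double-trace flow [14].

## 4 Two-point function of $\phi$ at order $1/N$

For the components of $\vec\phi$ orthogonal to the condensate, the inverse propagator is

$$
N\big[\nu^2+\mu^2+\delta\sigma-\Pi(\nu)\big]. \tag{4.1}
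$$

Here $\delta\sigma$ is the $1/N$ shift of $\langle\sigma\rangle$, and $\Pi$ is the transform of $G(r)D(r)$. By (2.3) and (2.4),

$$
\Pi(iy)=\frac1y\int_0^\infty dr\,e^{-\mu r}\sinh(yr)\,D(r)
=-\frac{2u}{\pi Ny}\Big\langle\!\Big\langle\frac{f_{(\mu-y)/2}-f_{(\mu+y)/2}}K\Big\rangle\!\Big\rangle. \tag{4.2}
$$

The shifts of the background follow from extremizing $NV_0+W/\pi$:

$$
\begin{aligned}
\Phi^2-\chi-\frac\mu{4\pi}&=-\frac1{\pi N\mu}\,\partial_\mu W,\\
g\chi^2-\sigma&=-\frac{32\lambda}N\,\partial_uW,\\
\Phi\Big(\sigma-\frac34\Big)&=-\frac{2\Phi}{\pi N}\,\partial_{\Phi^2}W .
\end{aligned} \tag{4.3}
$$

The derivatives are taken with $\mu$, $u$ and $\Phi^2$ independent.

### 4.1 The disordered phases

For $\Phi=0$, the linearized equations (4.3) are

$$
\delta\chi+\frac{\delta\sigma}{8\pi\mu}=\frac{\partial_\mu W}{\pi N\mu},\qquad \delta\sigma-2\pi u\,\delta\chi=\frac{32\lambda}N\partial_uW .
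$$

Eliminating $\delta\chi$, and using $u=-4\lambda\mu$ and $m=\lambda/(1-\lambda)$, we get

$$
N\delta\sigma=8m\,(4\partial_u-\partial_\mu)W
=\frac{2m}\pi\Big\langle\!\Big\langle\frac{4f_\mu-uf'_\mu}K\Big\rangle\!\Big\rangle+\frac{2m}3(2-9\mu^2)-8\theta m(2\mu+1)^2. \tag{4.4}
$$

The propagator has its pole at $\nu=i\hat\mu$, with $\hat\mu^2=\mu^2+\delta\sigma-\Pi(i\mu)$. The integrand of $\Pi(i\mu)$ is proportional to $(f_0-f_\mu)/K$. It is regular at $A_0=0$, so it needs no continuation term. Including the shift (3.3), we find $\hat\mu^2=\mu^2+\Gamma(\mu)/N$, where

$$
\Gamma(\mu)=\frac{2m}\pi\Big\langle\!\Big\langle\frac{4f_\mu-uf_\mu'+(f_\mu-f_0)/\mu^2}{1+uf_\mu}\Big\rangle\!\Big\rangle+\frac{2m}3(2-9\mu^2)-8\theta m(2\mu+1)^2+4\mu^4w. \tag{4.5}
$$

The boundary dimension of $\phi$ in $d=3$ is therefore

$$
\boxed{\,\hat\Delta=1+\mu+\frac{\Gamma(\mu)}{2\mu N}+O(N^{-2})\,} \tag{4.6}
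$$

As a check, the numerator in (4.5) behaves as $\pi/\nu-8\mu/\nu^2+O(\nu^{-4})$. The discarded logarithm is then $-4\mu^4(24\lambda^2-2\pi^2\lambda^3)\log\Lambda$. Since $\partial_\lambda\mu^2=4\mu^4$, this is exactly what (1.2) requires.

In $d=3-\varepsilon$ with $\varepsilon\sim1/N$, we also need the $O(\varepsilon)$ terms of the leading order solution. The $d$ dimensional tadpole [5] is

$$
G(x,x)=\frac{\Gamma(1-\frac d2)\,\Gamma(\frac{d-1}2+\mu)}{(4\pi)^{d/2}\,\Gamma(\frac{3-d}2+\mu)},
$$

where $\Gamma$ is here Euler's function. Multiplied by the $\overline{\rm MS}$ factor $(e^{\gamma_E}/4\pi)^{\varepsilon/2}$, it becomes

$$
-\frac\mu{4\pi}\Big[1+\varepsilon\Big(1-\log2-\psi(\mu)-\frac1{2\mu}\Big)\Big].
$$

Inserting this in $\mu^2-\frac14=g\,G(x,x)^2$ gives

$$
\hat\Delta=1-\frac\varepsilon2+\mu+\varepsilon\mu m\Big(1-\log2-\psi(\mu)-\frac1{2\mu}\Big)+\frac{\Gamma(\mu)}{2\mu N}+O(N^{-2}). \tag{4.7}
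$$

In this formula $\lambda$ is the bulk fixed point coupling. Its own $1/N$ correction is a purely bulk quantity (see [15]), and it cancels in the sum of the ordinary and special dimensions. So does $w$. For $\mu>0$, the reflection formula for $\psi$ gives

$$
\hat\Delta_{\rm ord}+\hat\Delta_{\rm sp}=2-\varepsilon+\pi\varepsilon\mu m\cot\pi\mu+\frac{\Gamma(\mu)-\Gamma(-\mu)}{2\mu N}+O(N^{-2}). \tag{4.8}
$$

Through (1.3), this is a scheme independent prediction to all orders in $\varepsilon N$.

### 4.2 The normal phase

Metlitski [8] describes an $O(N)$ symmetric ordered boundary by coupling the normal boundary condition to a two dimensional sigma model. Its coupling $t$ flows as

$$
\frac{dt}{d\ell}=-\alpha_{\log}t^2+O(t^3),\qquad \alpha_{\log}=\frac\pi2s^2-\frac{N-2}{2\pi},\qquad s=\frac{a_\phi}{4\pi b_t}.
$$

The coefficients are defined on the half space by $\langle\phi_1\rangle=a_\phi(2z)^{-\Delta_\phi}$ and $\phi_a\sim b_t(2z)^{2-\Delta_\phi}\,\hat t_a$, with $\hat t_a$ the unit normalized tilt operator. The extraordinary-log phase exists when $\alpha_{\log}>0$. The argument rests on boundary conformal symmetry and the $O(N)$ Ward identity, both of which are exact on $H_3$.

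Let $Z/N$ be the residue of the transverse propagator at $\nu^2=-1$. At large distance $G\to e^{-2r}/2\pi$, so $a_\phi^2/b_t^2=32\pi N\Phi^2/Z$. Hence

$$
\alpha_{\log}=\frac{N\Phi^2}Z-\frac{N-2}{2\pi}. \tag{4.9}
$$

The last equation of (4.3) gives $\delta\sigma=-\frac{2u}{\pi N}\langle\!\langle p/K\rangle\!\rangle$. By (4.2) and (2.5) this equals $\Pi(i)$, so the tilt keeps dimension 2, as it must. Using $4\pi u\Phi^2=u+3$, the other two equations give

$$
N\delta\chi=-\frac1{2\pi^2}\Big\langle\!\Big\langle\frac{4p+\frac23uf_0}K\Big\rangle\!\Big\rangle+\frac{5u}{72\pi}, \tag{4.10}
$$

$$
N\delta\Phi^2=N\delta\chi+\frac1{2\pi^2}\Big\langle\!\Big\langle\frac{(3-u)p^2-\frac u2(p+f_0')}K\Big\rangle\!\Big\rangle+\frac u{8\pi}. \tag{4.11}
$$

Differentiating (4.2), we find

$$
Z^{-1}=1+\tfrac12\partial_y\Pi(iy)\big|_{y=1}=1+\frac u{\pi N}\Big\langle\!\Big\langle\frac{p+2p^2+f_0'}K\Big\rangle\!\Big\rangle. \tag{4.12}
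$$

Assembling these pieces and including the shift (3.3), we obtain

$$
\boxed{\,\alpha_{\log}=N\Big(\chi-\frac1{4\pi}\Big)+\frac1\pi+\frac{7u}{36\pi}-\frac{\chi w}{2\lambda}+\frac{I(u)}{2\pi^2}+O(1/N)\,} \tag{4.13}
$$

where $\chi=\sqrt3/(8\pi\sqrt\lambda)$ and

$$
I(u)=\Big\langle\!\Big\langle\frac{6p^2-\frac52p-\frac23uf_0+\frac32f_0'}{1+3p+uf_0}\Big\rangle\!\Big\rangle .
$$

The logarithm discarded from $I/2\pi^2$ has coefficient $3u/4\pi-\pi u^3/192$, again in agreement with (1.2).

### 4.3 Small coupling

At $\mu=\frac12$ we have $f_{1/2}=\frac\pi{4\nu}\coth\frac{\pi\nu}2-\frac1{2\nu^2}$, and

$$
\langle\!\langle f_{1/2}^2\rangle\!\rangle=-\frac\pi8(1+2\gamma_E-2\log2),\qquad 
\langle\!\langle f_{1/2}f_0\rangle\!\rangle=-\frac\pi8(\gamma_E+\log2).
$$

Expanding (3.6) and (4.6) in the ordinary phase gives

$$
\begin{aligned}
a+\frac{N\mu}{48}&=-\frac\lambda{32}+\Big(\frac5{64}+\frac{\gamma_E-\log2}8\Big)\lambda^2+O(\lambda^3),\\
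N(\hat\Delta-1-\mu)&=\frac32\lambda+\Big(10\log2-6\gamma_E-\frac{19}4\Big)\lambda^2+O(\lambda^3).
\end{aligned} \tag{4.14}
$$

The first order terms agree with direct Wick contraction of $(\vec\phi^{\,2})^3$, which multiplies the large $N$ answer by $(1+\frac2N)(1+\frac4N)$. A redefinition of the coupling drops out of the combination

$$
a+\frac N{48}(\hat\Delta-1)=\frac{4\log2-1}{48}\lambda^2+O(\lambda^3).
$$

The leading order linear relation between $a$ and $\hat\Delta$ is thus violated at order $N^0$.

In the special phase the light singlet makes the expansion nonanalytic. At small $\nu$ the ratio in (4.5) is approximately $8/(\nu^2+\kappa^2)$, which contributes $-8\lambda\kappa$ to $\Gamma$. Hence

$$
N(\hat\Delta-1-\mu)=-\frac32\lambda+8\sqrt2\,\lambda^{3/2}+O(\lambda^2). \tag{4.15}
$$

### 4.4 Strong coupling limit

The critical $\phi^4$ model is recovered by sending $|u|\to\infty$ under the integral sign and dropping the local terms polynomial in $u$. Then $K\propto f_0$.

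Since $\int_0^\infty\nu^2\log\tanh\frac{\pi\nu}2\,d\nu=-\frac\pi{24}$, the correction to $a$ becomes $-1/96$. This is the known shift of the boundary central charge $6a$ by $-1/16$ [9].

The integrand of $I$ becomes constant, so its finite part vanishes. We get $\alpha_{\log}=-(N-4)/4\pi$, as in [8].

The ordinary transition of the critical model is $\mu\to0$, and (4.6) gives

$$
N(\hat\Delta-1)=\frac1{2\pi}\int_0^\infty d\nu\,\nu^2\,\frac{f_0''}{f_0}=\pi\int_0^\infty\frac{\nu^2\,d\nu}{\cosh^2(\pi\nu/2)}=\frac23,
$$

which is the result of Ohno and Okabe [7].

### 4.5 The special case $\lambda=3/4$

At $\lambda=\frac34$ the special phase has $\mu=-1$ and $u=m=3$. At leading order, both its $\hat\Delta$ and the coefficient $\alpha_{\log}$ of the normal phase vanish there. In Metlitski's analysis [8], a special fixed point approaches $t=0$ when $\alpha_{\log}\to0$. If that is what happens here, the two zeros must continue to coincide at the next order.

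Set $\lambda=\frac34+\delta/N$. Equation (4.13) gives

$$
\alpha_{\log}=\frac1{6\pi}\Big[-\delta-w+\frac{19}2+\frac3\pi I(3)\Big]. \tag{4.16}
$$

In the special phase, (2.5) gives $K=1+3p+3f_0$, the same function as in the normal phase. The numerator in (4.5) becomes $4f_0+5p-3f_0'-12p^2$, which is $-2$ times the numerator of $I(3)$. Therefore

$$
N(\hat\mu^2-1)=4\delta+4w-\frac{12}\pi I(3)-14-24. \tag{4.17}
$$

Since $\hat\mu^2-1=-2\hat\Delta$ at this order, comparison yields

$$
\hat\Delta_{\rm sp}=\frac{12\pi}N\,\alpha_{\log}.
$$

The two quantities therefore vanish together, at

$$
\lambda_c=\frac34+\frac1N\Big[\frac{19}2+\frac3\pi I(3)-w\big(\tfrac34\big)\Big]+O(N^{-2}). \tag{4.18}
$$

We can also compare (3.6) and (3.7) at this point. All their order $N^0$ terms agree except the continuation term, which equals $-1/6$. The leading terms differ by $N/6$ and have equal $\lambda$ derivatives. Thus

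$$
6\,(a_{\rm sp}-a_{\rm normal})=N-1+O(1/N). \tag{4.19}
$$

This is the central charge of the $N-1$ free bosons of the sigma model at $t=0$. The singlet also becomes marginal, because $|A_0|<\kappa<1$ forces $1+\kappa\to2$. These three results identify the endpoint of the special phase as its merger with the extraordinary-log fixed point.

The two sides were computed around different saddles. Their agreement tests both the local term in (3.5) and the continuation to $\mu<-\frac12$.

## 5 Two-point function of the stress tensor at large $N$

We return to leading order and to the flat half space $(\mathbf x,z)$. The correlator is determined by a single function,

$$
\langle T_{nn}(\mathbf 0,z)\,T_{nn}(\mathbf 0,z')\rangle=\frac{\alpha(v)}{(z-z')^6},\qquad v=\tanh\frac r2,
$$

with $\alpha(1)=C_D$. Ref. [5] gave $\alpha$ as an integral and evaluated it for $\mu=0,\pm\frac12,1$. The normal phase of the critical model is given in [16].

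The boundary channel contains only the displacement operator and spin two primaries [17]. Define

$$
C=\coth r,\qquad \mathcal D=\partial_r^2-3C\,\partial_r+3C^2-1 .
$$

The displacement block is $\frac12v^3\,\mathcal D1$. The spin two block of dimension $A+1$ is the second derivative, with respect to $\cosh r$, of the scalar block $e^{-Ar}/\sinh r$, times $\sinh^6(r/2)$. It is thus proportional to $v^3\mathcal De^{-Ar}$, and

$$
\alpha(v)=v^3\,\mathcal D\Big[\frac{C_D}2+\sum_Ap_A\,e^{-Ar}\Big]. \tag{5.1}
$$

### 5.1 The displacement operator

The coefficient $C_D$ is implicit in the OPE data of [6], and we extract it as follows. The one-point function of $\sigma$ is $m/4z^2$. The translation Ward identity then fixes, up to sign,

$$
\langle\sigma(\mathbf x,z)\,D(0)\rangle=\frac m\pi\,\frac z{(z^2+\mathbf x^2)^3}.
$$

Displacement exchange therefore contributes $m^2e^{-3r}/\pi^2C_D$ to the $\sigma$ propagator on $H_3$ at large $r$. The pole of (2.6) at $\nu^2=-4$ contributes $-2u\,e^{-3r}/(N\partial_{\nu^2}K)$. Equating the two gives

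$$
C_D=\frac{Nm^2}{2\pi^2}\sum_{n\ge0}\frac1{(A_n^2-4)^2}+\frac{2N\Phi^2}\pi .
$$

Summing by partial fractions and using (1.4), we find

$$
b=\frac N{512}\Big[(4\mu^2-1)^2\,\psi'\big(\mu+\tfrac12\big)+20\mu-16\mu^3\Big]+\frac\pi4N\Phi^2. \tag{5.2}
$$

In the normal phase this is $b=N\big(\frac{9\pi^2}{1024}+\frac{\sqrt3}{32\sqrt\lambda}\big)$. At large $\mu$ it gives $\alpha(1)/\alpha(0)\to\frac83\mu$, which replaces the estimate $2.54\mu$ of [5].

### 5.2 Spin two operators

Consider $\langle T_{12}T_{12}\rangle$ integrated along the boundary, in the spirit of the parallel transform of [18]. Exchange of $\sigma$ and of the displacement vanishes by rotational symmetry. The improvement term and the terms linear in $\Phi$ are total derivatives. Only the free bubble remains. For $z<z'$,

$$
\int d^2\mathbf x\,\langle T_{12}(\mathbf x,z)\,T_{12}(\mathbf 0,z')\rangle=\frac N{8\pi}\,zz'\int_0^\infty dk\,k^5\,I_\mu(kz)^2K_\mu(kz')^2. \tag{5.3}
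$$

We use the standard formulas

$$
I_\mu(x)^2=\sum_{j\ge0}\frac{\Gamma(2\mu+2j+1)\,(x/2)^{2\mu+2j}}{j!\,\Gamma(\mu+j+1)^2\,\Gamma(2\mu+j+1)},
$$

$$
\int_0^\infty dx\,x^{s-1}K_\mu(x)^2=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma\big(\tfrac s2+\mu\big)\,\Gamma\big(\tfrac s2\big)^2\,\Gamma\big(\tfrac s2-\mu\big).
$$

They turn (5.3) into $(zz')^{-2}\sum_Ae_A\,(z/z')^A$, where $A$ runs over $A_n$ with $n\ge1$ and

$$
e_A=\frac N{256\pi}\,\frac{(A^2-1)\,Q(A)}{A(A^2-4)},\qquad Q(A)=\big[(A-2\mu)^2-1\big]\big[(A+2\mu)^2-1\big]. \tag{5.4}
$$

Descendants integrate to zero, so each term comes from a primary.

To relate $e_A$ to $p_A$, note that as $z\to0$ such a primary contributes

$$
c\,(zz')^{A-2}\,\frac{I_{11}I_{22}+I_{12}^2}{(\mathbf x^2+z'^2)^{A+1}},\qquad I_{ij}=\delta_{ij}-\frac{2x_ix_j}{\mathbf x^2+z'^2},
$$

to the unintegrated correlator. The angular average of the numerator is $z'^4/(\mathbf x^2+z'^2)^2$, so $e_A=\pi c/(A+2)$. At $\mathbf x=0$, the same expression gives $\epsilon(v)\simeq c\,e^{-(A-2)r}$ for the function $\epsilon=(z-z')^6\langle T_{12}T_{12}\rangle$.

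The conservation equations [5] are

$$
v\alpha'-3\alpha=4\gamma,\qquad v\gamma'-3\gamma=\tfrac34\alpha+2\epsilon,
$$

where $\gamma$ is the analogous function for $\langle T_{1n}T_{1n}\rangle$. Since $v\partial_v=\sinh r\,\partial_r$, they imply $\alpha\simeq32c\,e^{-Ar}/[A(A-1)]$. Comparing with $\mathcal De^{-Ar}\simeq(A+1)(A+2)e^{-Ar}$, we get

$$
p_A=\frac N{8\pi^2}\,\frac{Q(A)}{A^2(A^2-4)}=\frac N{8\pi^2}\Big[1-\frac{m^2}{4A^2}+\frac{m(m-8)}{4(A^2-4)}\Big]. \tag{5.5}
$$

In the normalization of [5], the OPE coefficients are $b_j^2=4^{-A}(A+1)(A+2)\,p_A$ with $A=A_{j+1}$. This extends the five coefficients tabulated there to all $j$.

Since $Q(A_0)=0$, the sum in (5.1) may start at $n=0$. Define the Lerch sums

$$
S_k(r)=\sum_{n\ge0}\frac{e^{-A_nr}}{A_n^k},\qquad S_0=\frac{e^{-2\mu r}}{2\sinh r},\qquad \partial_rS_k=-S_{k-1}.
$$

Partial fractions give

$$
\sum_{n\ge0}\frac{e^{-A_nr}}{A_n^2-4}=-\frac12S_1\sinh2r+\frac{e^{-2\mu r}}{2m}(2\mu\cosh r-\sinh r). \tag{5.6}
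$$

Applying $\mathcal D$ to the three sums, we find

$$
\begin{aligned}
\mathcal DS_0&=(8C^2+10\mu C+m-1)\,S_0,\\
\mathcal DS_2&=S_0+3CS_1+(3C^2-1)\,S_2,\\
\mathcal D\sum_{n\ge0}\frac{e^{-A_nr}}{A_n^2-4}&=\Big[1+\frac3m(1+2\mu C)\Big]S_0 .
\end{aligned} \tag{5.7}
$$

With $\psi'(\mu+\frac12)=4S_2(0)$, the result for all three phases is

$$
\boxed{\begin{aligned}
\alpha(v)=\frac{Nv^3}{8\pi^2}\Big\{&\Big[8C^2+\Big(\frac{3m}2-2\Big)\mu C-\frac m4-7\Big]S_0-\frac34m^2C\,S_1\\
&+\frac{3C^2-1}4\Big[m^2\big(S_2(0)-S_2(r)\big)+\mu(4-m)+32\pi\Phi^2\Big]\Big\}
\end{aligned}} \tag{5.8}
$$

It has $\alpha(0)=N/16\pi^2$, and it reduces to the free correlators as $\mu\to\pm\frac12$. At $\mu=1$ and $\Phi^2=1/4\pi$ it equals $9\alpha|_{\mu=0,\Phi=0}-N(1-v^2)^3/2\pi^2$, in agreement with [16].

## 6 Discussion

We have extended the large $N$ solution of [5] by one order in $1/N$ for $a$, $\hat\Delta$ and $\alpha_{\log}$, at arbitrary coupling. The results interpolate between weakly coupled tricritical behavior and the known corrections in the critical model.

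They also clarify the "Neumann" case left open in [5]. It consists of two fixed points that first differ in $a$ at order $N^0$. The more stable one ends at $\lambda_c$, where it meets the extraordinary-log fixed point. In the critical model, such a merger requires $N$ to be near a finite critical value [8]. Here it takes place within a controlled expansion.

The expansion is not uniform as $\lambda\to1$. Rescaling $\nu$ by $\mu$ in (3.6) shows that the correction to $a$ grows as $-(1-\frac{\pi^2}{12})\mu^3\log\mu$. The ordinary phase formulas therefore require $\mu^2\log\mu\ll N$.

We have obtained $b$ only at leading order. Its correction requires the $1/N$ correction to the $\sigma$ propagator near the displacement pole, which we have not computed.

## A Dimensional regularization on $H_d$

Let $d=3-\varepsilon$, and write the bare coupling as $g_0=(M^2e^{\gamma_E}/4\pi)^\varepsilon(g+\text{poles})$. The correction to the potential is

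$$
V_1=\frac12\int d\rho_d(\nu)\,\log\big(1+2g_0\chi\,\mathcal B_d(\nu)\big),
$$

where $d\rho_d$ is the spectral measure and $\mathcal B_d$ is the transform of $G^2+2\Phi^2G$. We split the integral at $\nu=\Lambda\gg1$. Below $\Lambda$ we may set $d=3$. Above $\Lambda$, the short distance expansion of $G$ gives

$$
d\rho_d=n_d\,\nu^{d-1}\big(1+O(\nu^{-2})\big)d\nu,\qquad \mathcal B_d=B_d\,\nu^{d-4}+\frac{2\chi_0}{\nu^2}+O(\nu^{d-6}).
$$

Here $\chi_0=\Phi^2+G(x,x)$, and the flat space constants are

$$
n_d=\frac2{(4\pi)^{d/2}\,\Gamma(\frac d2)},\qquad B_d=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)}.
$$

Most terms in the tail integrate to pure powers of $\Lambda$, which cancel the powers discarded in (3.2). The exceptions are terms of the form $\nu^{-1-k\varepsilon}d\nu$. These occur only at orders $g$, $g^2$ and $g^3$.

**Order $g$.** We evaluate this term exactly in position space:

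$$
\int d\rho_d\,\mathcal B_d=G(x,x)^2+2\Phi^2G(x,x).
$$

The first piece contributes $u\mu^2/16$ to $\pi V_1$. To compare with the finite part, expand the integrand of (2.4):

$$
\frac{e^{-2\mu r}}{\sinh r}=\frac1r-2\mu+\Big(2\mu^2-\frac16\Big)r+\dots
$$

Only the term linear in $r$ contributes, giving $\langle\!\langle f_\mu\rangle\!\rangle=\frac\pi4(2\mu^2-\frac16)$. The finite part prescription would thus give $u(12\mu^2-1)/96$. The difference is $u(1-6\mu^2)/96$, which is step 2 of section 3.

The second piece needs no correction, because $\langle\!\langle(\nu^2+\mu^2)^{-1}\rangle\!\rangle/2\pi^2=-\mu/4\pi$. Neither does the self-energy (4.2). With $K=1$ it equals $u\mu/N$ for every $y$, which is the exact contact term $-4\pi u\,G(x,x)/N$.

**Orders $g^2$ and $g^3$.** The tail contributes

$$
-\frac2\varepsilon\,n_dB_d\,g_0^2\,\chi^2\chi_0\,\Lambda^{-2\varepsilon}+\frac1{3\varepsilon}\,n_dB_d^3\,g_0^3\,\chi^3\,\Lambda^{-4\varepsilon}. \tag{A.1}
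$$

These are expectation values of the local operators $\chi^2\vec\phi^{\,2}$ and $\chi^3$. In $\Pi$, the $\phi$ line attached to a large-$\nu$ $\sigma$ line contributes $\nu^{-2}+O(\nu^{-4})$. The tail of $\Pi$ is therefore the mass term generated by the same operator $\chi^2\vec\phi^{\,2}$.

A shift of $\sigma$ replaces $\chi^2\vec\phi^{\,2}$ by $\chi^3$ and affects none of our observables. So (A.1) is equivalent to a change of the coupling in (1.1). Expanding the constants,

$$
\Big(\frac{e^{\gamma_E}}{4\pi}\Big)^{\varepsilon/2}n_d=\frac{1+\varepsilon(1-\log2)}{2\pi^2},\qquad
\Big(\frac{e^{\gamma_E}}{4\pi}\Big)^{\varepsilon/2}B_d=\frac{1+\varepsilon\log2}8,
$$

we find that this change is

$$
N\delta\lambda=-24\lambda^2\Big(\frac1{2\varepsilon}+\frac12-\log\frac\Lambda M\Big)+2\pi^2\lambda^3\Big(\frac1{4\varepsilon}+\frac14+\frac{\log2}2-\log\frac\Lambda M\Big). \tag{A.2}
$$

Minimal subtraction removes the poles and reproduces (1.2). No curvature counterterm is needed, so $\vec\phi$ remains conformally coupled. The $\log\Lambda$ terms cancel the logarithm discarded in (3.2). At $M=1$ the remainder is $w$, which is step 3.
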